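\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tfib}{\operatorname{tfib}}
\newcommand{\tr}{\operatorname{tr}}

\newcounter{counter}
\theoremstyle{plain}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{proposition}[counter]{Proposition}
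\newtheorem{lem}[counter]{Lemma}
\newtheorem{cor}[counter]{Corollary}

\begin{document}

\title[Non-vanishing of negative $K$-theory]{On the non-vanishing of negative $K$-theory
of formal schemes and complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weibel's vanishing conjecture is a theorem for noetherian schemes. We prove that its analogue
is false for noetherian formal schemes and for compact K\"ahler spaces: already in dimension
three, non-zero $K$-groups occur in arbitrarily negative degrees. The main tool is that every
Hochschild class of a dg category over $\QQ$ comes from rational $K$-theory with coefficients
in an artinian ring.
\end{abstract}

\maketitle

\section{Introduction}

In this note we show that outside algebraic geometry the dimension does not bound negative
$K$-theory. If $Z$ is a noetherian formal scheme or a complex space, $K(Z)$ denotes the
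non-connective $K$-theory of the category $\Perf(Z)$ of perfect complexes of $\sO_Z$-modules.

\begin{theorem}\label{mainthm}
Let $X$ be either the formal completion of $\PP^3_\CC$ along a plane or a very general complex
torus of dimension three. Let $e\ge 0$ and $i\le -e-2$ be integers. Then there is a projective
complete intersection $Y$ of dimension $e$, with a single singular point, such that
$K_i(X\times Y)\ne 0$.
\end{theorem}

The space $X\times Y$ is a local complete intersection of dimension $e+3$. It is reduced for
$e\ge1$ and normal for $e\ge2$. For $e=0$ the first example is the completion of projective
$3$-space over an artinian ring along a hyperplane.

Weibel asked in \cite[Qu.~2.9]{Weibel} whether $K_i$ vanishes for $i<-d$ on noetherian rings of
dimension $d$. For noetherian schemes, Kerz--Strunk \cite{KS} proved the version for homotopy
$K$-theory and Kerz--Strunk--Tamme \cite{KST} proved the full statement. The bound has since
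been extended to many algebraic stacks \cite{BKRS} and to the continuous $K$-theory of rigid
spaces \cite{Dahlhausen}, while Kelly \cite{Kelly} showed that it fails for the Krull dimension
of non-noetherian rings. On regular noetherian formal schemes and on compact complex manifolds
all negative $K$-groups vanish, by a theorem of Antieau--Gepner--Heller \cite{AGH}. Note that
by \cite{KST} the classes of degree $i<-e-3$ in our formal examples vanish on every affine open
subset and on every closed subscheme.

In characteristic zero, Corti\~nas--Haesemeyer--Schlichting--Weibel \cite{CHSW} deduced the
vanishing of negative $K$-theory from the vanishing of cyclic homology.
Theorem~\ref{mainthm} rests on an implication in the opposite direction, which holds for all dg
categories. For $0\le e<r$ put $c=r-e$ and
\[
R_{e,r}=\QQ[x_1,\dots,x_r]/(q_1,\dots,q_c),\qquad q_\nu=\sum_{l=1}^r l^{\nu-1}x_l^2 .
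\]
Let $\sT_{e,r}$ be the category of perfect complexes over $R_{e,r}$ supported at the origin.
In particular $\sT_{0,r}=\Perf(A_r)$ for the artinian ring
$A_r=\QQ[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2)$.

\begin{theorem}\label{hhthm}
Let $\sC$ be a small dg category over $\QQ$ and let $e\ge 0$. There are homomorphisms
\[
\rho_r\colon K_{j+1-e}(\sC\otimes\sT_{e,r})\otimes\QQ\to HH_j(\sC),
\]
natural in $\sC$, such that any given element of $HH_j(\sC)$ lies in the image of $\rho_r$ for
all sufficiently large $r$.
\end{theorem}

\begin{cor}\label{cor1}
Let $u$ be a variable of degree $2$ and let $i<0$. Then $K_i(A_r[u^{\pm1}])\ne0$ for all
sufficiently large $r$.
\end{cor}

Indeed, $HH_j(\QQ[u^{\pm1}])\neq0$ for every $j$. So Weibel's bound also fails for even periodic
ring spectra with artinian $\pi_0$. For regular $\pi_0$ their negative $K$-groups vanish
\cite{AGH}, so these groups are not nil-invariant.

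For connective dg algebras, Theorem~\ref{hhthm} is close to Goodwillie's comparison of relative
$K$-theory with cyclic homology \cite{Goodwillie}. That comparison is false without
connectivity, see \cite{BL} for the $K$-theory of coconnective rings. We use it only to prove
Lemma~\ref{lem.stable}, a rational variant of the identification of stable $K$-theory with
Hochschild homology due to Dundas--McCarthy \cite{DM} and, for arbitrary stable categories, to
Harpaz--Nikolaus--Saunier \cite{HNS}. The new step is to exchange one variable of high degree
for many variables of degree zero by means of Koszul duality.

The geometric input is a class in degree two which is generically not a product of two
extension classes. This is an obstruction to the equivalence $D^b(\mathrm{Coh})\simeq
D^b_{\rm coh}$, which Bondal--Van den Bergh \cite{BV} established for compact complex surfaces.
On the torus we obtain the class from Verbitsky's description of coherent sheaves
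\cite{Verbitsky}, which is related to Voisin's work \cite{Voisin}. On the formal scheme we
obtain it by counting parameters.

We leave two questions open. As $Y$ depends on $i$, we do not get a single space with infinitely
many non-zero negative $K$-groups. Nor do we decide whether the theorem of Kerz--Strunk on
homotopy $K$-theory extends to formal schemes and compact complex spaces. It does hold for our
examples with $e=0$, see the end of Section~\ref{sec.main}.

\section{Some reductions}

Categories are dg categories over $\QQ$ up to Morita equivalence, or equivalently idempotent
complete $\QQ$-linear stable $\infty$-categories. Tensor products of categories and Hochschild
homology are taken over $\QQ$. Degrees are homological, except in $H^i$ and $\Ext^i$. We use
that $K$ and $HH$ are localizing invariants, that $HH$ satisfies the K\"unneth formula, and
that the Dennis trace $\tr\colon K\to HH$ is natural.

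In this section $X$ is one of the two spaces in Theorem~\ref{mainthm} and $\sC=\Perf(X)$. Since
$X$ is regular and quasi-compact, $\sC$ consists of all bounded complexes with coherent
cohomology. For a projective $\QQ$-scheme $Y$ we form $X\times Y$ in formal schemes or in
complex spaces, after extending scalars to $\CC$.

Let $Y_{e,r}\subset\PP^r_\QQ$ be the projective cone defined by $q_1,\dots,q_c$. Any $c$ columns
of the matrix $(l^{\nu-1})$ are linearly independent. So at a point other than the vertex more
than $c$ of the $x_l$ are non-zero, and the Jacobian matrix has rank $c$. Hence $Y_{e,r}$ is a
complete intersection of dimension $e$ which is singular exactly at the vertex.

\begin{proposition}\label{prop.supp}
The map $K_i(\sC\otimes\sT_{e,r})\to K_i(X\times Y_{e,r})$ is injective for $i\le-2$.
\end{proposition}

We deduce this from two lemmas.

\begin{lem}\label{lem.prod}
For every projective $\QQ$-scheme $Y$ the exterior product gives an equivalence
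$\sC\otimes\Perf(Y)\simeq\Perf(X\times Y)$.
\end{lem}

\begin{proof}
Let $p$ and $q$ be the projections to $X$ and $Y$. The functor $Rp_*$ preserves bounded coherent
complexes, and $Rp_*q^*G\simeq\sO_X\otimes R\Gamma(Y,G)$ for $G\in\Perf(Y)$. In the formal case
this is \cite[3.4.2, 4.1.5]{EGA}, and in the analytic case it is Grauert's theorem and relative
GAGA. By the projection formula our functor is fully faithful.

Resolve the structure sheaf of the diagonal of $Y\times Y$ by finite sums of sheaves
$\sO(-b)\boxtimes\sO(-b)$, and cut off the resolution after $N$ steps. Use the resulting complex
as an integral kernel. For $M\in\Perf(X\times Y)$ we get a morphism $M_N\to M$, where $M_N$ is a
finite extension of shifts of objects $Rp_*(M(-b))\boxtimes\sO(-b)$. Its cone lies in degrees at
least $N-N_0$, with $N_0$ independent of $N$. As $M$ is perfect and $X\times Y$ has finite
cohomological dimension, the map from $M$ to this cone is zero for large $N$. Thus $M$ is a
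retract of $M_N$.
\end{proof}

\begin{lem}\label{lem.open}
Let $U$ be the complement of a smooth divisor $D$ in a smooth projective $\QQ$-scheme $Y$. Then
$K_i(\sC\otimes\Perf(U))=0$ for $i<0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem.prod} there is an exact sequence of categories
\[
\sC\otimes\Perf(Y\text{ on }D)\to\Perf(X\times Y)\to\sC\otimes\Perf(U).
\]
By the same lemma for $D$, the first term is generated by the direct images of perfect complexes
on the regular space $X\times D$. So it consists of the bounded coherent complexes whose
cohomology is killed by a power of the ideal of $X\times D$. The first two terms therefore carry
bounded $t$-structures with noetherian hearts. Such categories have no negative $K$-groups
\cite[Thm.~1.2]{AGH}, and the localization sequence gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.supp}]
Let $U\subset Y_{e,r}$ be the complement of the vertex. By Lemma~\ref{lem.prod} the kernel is a
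quotient of $K_{i+1}(\sC\otimes\Perf(U))$. For $e=0$ the scheme $U$ is empty. For $e>0$ the
blow-up of the vertex is smooth with smooth exceptional divisor, so Lemma~\ref{lem.open}
applies.
\end{proof}

\medskip

Next we give a criterion for $HH(\sC)$ to be unbounded below. Fix a point $x\in X$, in the
formal case the generic point, and let $L$ be the fraction field of $\sO_{X,x}$. Consider
\[
\omega\colon\sC\to\Perf(L),\qquad M\mapsto M_x\otimes_{\sO_{X,x}}L .
\]
Let $\sN$ be the kernel of $\omega$ and let $\sD=\sC/\sN$. The tensor ideal $\sN$ is stable under
truncations and its heart is a Serre subcategory. So $\sD$ is a rigid symmetric monoidal category
with a bounded $t$-structure, whose heart $\sD^\heartsuit$ is the corresponding Serre quotient of
$\mathrm{Coh}(X)$. On $\sD$ the functor $\omega$ is $t$-exact and conservative. It follows that
the objects of $\sD^\heartsuit$ have finite length, that $\sO$ is simple, and that $V\otimes-$ is
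$t$-exact for $V\in\sD^\heartsuit$.

We call $\alpha\in\Hom_\sD(\sO,\sO[2])$ \emph{decomposable} if it factors as
$\sO\to V[1]\to\sO[2]$ with $V\in\sD^\heartsuit$.

\begin{proposition}\label{prop.sphere}
Suppose that $\alpha\in\Hom_\sD(\sO,\sO[2])$ is not decomposable and that $\alpha^2=0$. Then
$HH_j(\sD)\ne0$ for all $j\le0$. If $\alpha$ comes from an element of square zero in
$H^2(X,\sO)$, then also $HH_j(\sC)\ne0$ for all $j\le0$.
\end{proposition}

\begin{proof}
Let $S=\QQ[a]/(a^2)$ with $a$ of degree $-2$. The normalized Hochschild complex shows that
$HH_j(S)=\QQ$ for all $j\le0$. A basis is given by $1$, by $1\otimes a^{\otimes k}$ for odd $k$
(of degree $-k$), and by $a\otimes a^{\otimes k}$ for even $k\ge0$ (of degree $-k-2$).

\begin{lem}\label{lem.retract}
There is an exact symmetric monoidal $\QQ$-linear functor $\sD\to\Perf(S\otimes L)$ which sends
$\alpha$ to $a$.
\end{lem}

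The commutative dg algebra $S$ has a free model on two generators $a,a'$, the differential of
$a'$ being $a^2$. Since $\alpha^2=0$ there is a morphism of commutative algebras
$S\to\RHom_\sD(\sO,\sO)$ which sends $a$ to $\alpha$. Together with Lemma~\ref{lem.retract} we
get functors
\[
\Perf(S)\to\sD\to\Perf(S\otimes L).
\]
The composite is induced by a morphism of commutative algebras $S\to S\otimes L$ sending $a$ to
$a$, so its $L$-linear extension is an equivalence. Up to an automorphism of the target, the
composite therefore induces the injection $HH_*(S)\to HH_*(S)\otimes HH_*(L)$. This gives the
first assertion. Under the additional hypothesis the first functor can be chosen to factor
through $\sC$, which gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.retract}]
We use the analogue of the regular representation in Tannakian duality. The $t$-structure
extends to $\Ind(\sD)$, compatibly with filtered colimits and with heart $\Ind(\sD^\heartsuit)$.
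The extension of $\omega$ to $\Ind(\sD)$ has a right adjoint $\omega_*$, which is lax symmetric
monoidal and left $t$-exact. So
\[
\sA=\tau_{\ge0}\,\omega_*L
\]
is a commutative algebra lying in the heart. Let $V\in\sD^\heartsuit$ and $n=\dim\omega(V)$. The
projection formula gives $V\otimes\omega_*L\simeq(\omega_*L)^n$ as $\omega_*L$-modules.
Truncating, we get $V\otimes\sA\simeq\sA^n$ as $\sA$-modules. Hence $-\otimes\sA$ maps $\sD$ to
the thick subcategory of $\sA$-modules generated by $\sA$. In other words it defines a symmetric
monoidal functor
\[
\sD\to\Perf(B),\qquad B=\RHom(\sO,\sA).
\]

We have $\RHom(\sO,\omega_*L)=L$, and $\RHom(\sO,\tau_{\le-1}\omega_*L)$ lies in degrees at most
$-1$. Therefore $H^i(B)=0$ for $i<0$ and for $i=1$, and $H^0(B)=L$. In particular $B$ is a
commutative algebra over $\tau_{\ge0}B=L$.

The image of $\alpha$ in $H^2(B)$ is non-zero. Indeed, the unit $\sO\to\sA$ is a monomorphism,
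because it is non-zero and $\sO$ is simple. If it killed $\alpha$, then $\alpha$ would factor
through $(\sA/\sO)[1]$. By compactness of $\sO$ it would factor through $V[1]$ for some
$V\in\sD^\heartsuit$, contrary to our assumption.

As $L$ has characteristic zero, $B$ has a minimal Sullivan model over $L$
\cite[Prop.~12.2]{FHT}. Its generators have degree at most $-2$, those of degree $-2$ form a basis
of $H^2(B)$, and the differential of each generator is a sum of products of at least two
generators. Choose an $L$-linear map $H^2(B)\to L\cdot a$ which sends $\alpha$ to $a$, and send
all other generators to zero. This defines a morphism $B\to S\otimes L$. Extending scalars along
it gives the functor.
\end{proof}

\section{Proof of Theorem~\ref{hhthm}}

Let $\QQ[y]$ be the free associative algebra on a generator of degree $n\ge2$, and let $d$ be the
Connes operator. The group $HH_{n+1}(\QQ[y])$ is one-dimensional with basis $dy=1\otimes y$.

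\begin{lem}\label{lem.stable}
Let $\sC$ be any small dg category and let $\beta\in HH_j(\sC)$. For all large $n$ there is an
element $\xi\in K_{j+n+1}(\sC\otimes\QQ[y])\otimes\QQ$ such that the K\"unneth component of
$\tr(\xi)$ in $HH_j(\sC)\otimes HH_{n+1}(\QQ[y])$ is $\beta\otimes dy$.
\end{lem}

\begin{proof}
We may assume that $\sC$ is pretriangulated. Let $\sP$ be the dg category with the same objects
and with morphism complexes $\tau_{\ge0}\RHom_\sC$. For an object $M$ we have an equivalence of
$\sP$-modules
\[
\RHom_\sC(-,M)\simeq\colim_m\tau_{\ge-m}\RHom_\sC(-,M)
\simeq\colim_m\RHom_\sP(-,M[m])[-m].
\]
Induction from $\sP$ to $\sC$ takes each term of the colimit to $\RHom_\sC(-,M)$. So the
multiplication $\sC\otimes^L_\sP\sC\to\sC$ is an equivalence, and hence
\[
HH(\sC)\simeq HH(\sP;\sC)\simeq\colim_m HH(\sP;\tau_{\ge-m}\sC).
\]
A cycle involves only finitely many objects. Let $B$ be the endomorphism dg algebra of their
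direct sum and let $B^+=\tau_{\ge0}B$. We conclude that $\beta$ comes from
$HH_j(B^+;\tau_{\ge-m}B)$ for some $m$.

Let $n>m$, let $M=(\tau_{\ge-m}B)[n]$, and let $T$ be the derived tensor algebra of the bimodule
$M$ over $B^+$. The map $M\to B\cdot y$ extends to a morphism $T\to B\otimes\QQ[y]$. Our lift of
$\beta$ is an element of $HH_{j+n}(B^+;M)$. It defines a class $\beta'$ of degree $j+n$ in the
relative Hochschild homology of the augmentation $T\to B^+$, and $\beta'$ maps to
$\pm\beta\otimes y$ in $HH_*(\sC\otimes\QQ[y])$.

Since $M$ lies in positive degrees, $T\to B^+$ is a map of connective dg algebras which is an
isomorphism on $\pi_0$. For such a map, Goodwillie's theorem \cite{Goodwillie} says that the
lift of the Dennis trace to negative cyclic homology is a rational isomorphism on relative
groups. The operator $d$ factors through negative cyclic homology, so $d\beta'$ is the trace of
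an element of $K_{j+n+1}(T)\otimes\QQ$. Its image in $K_*(\sC\otimes\QQ[y])\otimes\QQ$ has trace
$\pm d\beta\otimes y\pm\beta\otimes dy$. Up to sign it is the required element.
\end{proof}

Now write $R=R_{e,r}$ and $\sT=\sT_{e,r}$. A complete intersection of quadrics is a Koszul
algebra, and its Koszul dual is a Clifford algebra \cite[Ch.~2]{PP}. Explicitly,
$\RHom_R(\QQ,\QQ)$ is formal, and its homology $E$ is generated over the central polynomial ring
$W=\QQ[w_1,\dots,w_c]$ by $v_1,\dots,v_r$ with relations
\[
v_lv_k+v_kv_l=0\quad(k\ne l),\qquad v_l^2=\sum_{\nu}l^{\nu-1}w_\nu .
\]
Here $v_l$ has degree $-1$ and $w_\nu$ has degree $-2$. The ordered monomials $v_J$ for
$J\subset\{1,\dots,r\}$ form a $W$-basis of $E$.

The functor $\RHom_R(\QQ,-)$ identifies the thick subcategory generated by $\QQ$ with $\Perf(E)$.
As $R$ is Gorenstein, an object $M$ of this subcategory is perfect if and only if
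$\Ext^*_R(\QQ,M)$ is finite-dimensional. Since $E$ is finite over $W$, the category $\sT$
corresponds to the perfect $E$-modules on which all $w_\nu$ act nilpotently.

For $I\subset[c]=\{1,\dots,c\}$ let $E_I$ and $W_I$ be obtained by inverting the $w_\nu$ with
$\nu\in I$. For $J\subset[c]\setminus I$ let $\sT_I^J\subset\Perf(E_I)$ consist of the modules on
which the $w_\nu$ with $\nu\in J$ act nilpotently. It is generated by the Koszul complex on these
elements. For $\nu\notin I\cup J$ the localization theorem of Thomason and Neeman gives an exact
sequence
\[
\sT_I^{J\cup\{\nu\}}\to\sT_I^J\to\sT_{I\cup\{\nu\}}^J .
\]
By induction, every localizing invariant $F$ satisfies $F(\sT)\simeq\tfib_I F(E_I)$, the total
fiber of a $c$-cube. The last vertex of the cube gives a boundary map
\[
\partial\colon F(E_{[c]})\to F(\sT)[c],
\]
which is natural in $F$. We use it for $HH(-)$, for $HH(\sC\otimes-)$ and for $K(\sC\otimes-)$.

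We next define a functional on $HH(\sT)$. Let $s\colon E_I\to W_I$ be the coefficient of
$v_1\cdots v_r$. The graded commutator $[v_l,v_J]$ is zero for $l\notin J$ and is a $W$-multiple
of $v_{J\setminus\{l\}}$ for $l\in J$. As the $v_l$ generate $E_I$ over $W_I$, the map $s$
vanishes on all graded commutators. Let $\theta$ be the derivation of $E_I$ which multiplies a
homogeneous element by its degree. Then
\[
b_0\otimes b_1\mapsto s(b_0\,\theta(b_1)),
\]
extended by zero to tensors of other lengths, is a chain map $HH(E_I)\to W_I[1-r]$. These maps
are compatible for varying $I$. The total fiber of the cube $(W_I)_I$ is
$(W_{[c]}/\sum_{I\ne[c]}W_I)[-c]$. Taking the coefficient of $(w_1\cdots w_c)^{-1}$, which has
degree $2c$, we obtain
\[
\lambda\colon HH(\sT)\to\QQ[1-r-c+2c]=\QQ[1-e].
\]
We define $\rho_r=(\mathrm{id}\otimes\lambda)\circ\tr$.

Let $\beta\in HH_j(\sC)$, and let $r$ be so large that Lemma~\ref{lem.stable} applies with
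$n=2c-r=r-2e$. Consider the homomorphism of graded algebras
\[
\phi\colon\QQ[y]\to E_{[c]},\qquad y\mapsto\frac{v_1\cdots v_r}{w_1\cdots w_c}.
\]
The composite $\lambda\partial\phi_*\colon HH(\QQ[y])\to\QQ[c+1-e]=\QQ[n+1]$ sends $dy$ to
$\pm n$, because $s(\theta(\phi(y)))=n\,(w_1\cdots w_c)^{-1}$. In all other degrees it is zero.
For the element $\xi$ of Lemma~\ref{lem.stable}, the class $\partial\phi_*\xi$ has degree
$j+n+1-c=j+1-e$, and
\[
\rho_r(\partial\phi_*\xi)=(\mathrm{id}\otimes\lambda\partial\phi_*)(\tr\xi)=\pm n\beta .
\]
This proves Theorem~\ref{hhthm}.

\section{Proof of Theorem~\ref{mainthm}}\label{sec.main}

We return to $\sC=\Perf(X)$ and $\sD=\sC/\sN$. It suffices to show that
\begin{equation}\label{eq.hh}
HH_j(\sC)\ne0\quad\text{for all }j\le-3 .
\end{equation}
Indeed, for $i\le-e-2$ we can then take $j=i+e-1$. Theorem~\ref{hhthm} gives
$K_i(\sC\otimes\sT_{e,r})\ne0$ for large $r$, and Proposition~\ref{prop.supp} gives
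$K_i(X\times Y_{e,r})\ne0$.

\medskip

Suppose first that $X$ is the completion of $\PP^3_\CC$ along the plane $H=\{t=0\}$. Let $X_N$ be
the scheme defined by $t^{N+1}=0$. Projecting to $H$ we find
\[
H^2(X_N,\sO(m))=\bigoplus_{n=0}^N H^2(H,\sO(m-n))\,t^n,\qquad
H^2(X,\sO)=\prod_{n\ge0}H^2(H,\sO(-n))\,t^n .
\]
The factors have monomial bases defined over $\QQ$. Choose $\alpha\in H^2(X,\sO)$ whose
coordinates in these bases are algebraically independent over $\QQ$. We have $\alpha^2=0$, since
$H^4(X,\sO)=0$. So \eqref{eq.hh} follows from Proposition~\ref{prop.sphere} and the next lemma.

\begin{lem}\label{lem.formal}
The image of $\alpha$ in $\Hom_\sD(\sO,\sO[2])$ is not decomposable.
\end{lem}

\begin{proof}
Assume the contrary. Then $\alpha$ is killed in $\sD$ by a morphism $\sO\to P$ whose cone lies in
$\sD^\heartsuit$. By the calculus of fractions we may assume that this morphism is defined in
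$\sC$ and kills $\alpha$ there. So in $\sC$ the class $\alpha$ factors through $F[1]$, where the
cone $F$ is a perfect complex with $\omega(F)$ concentrated in degree zero.

We first remove the $t$-torsion from $F$. Let $\sC[1/t]$ be the quotient of $\sC$ by the
complexes whose cohomology is killed by a power of $t$. Morphisms from $M$ to $M'$ in $\sC[1/t]$
are given by $\colim_m\Hom(M(-m),M')$. Every object of $\sC[1/t]$ is isomorphic to a complex
whose cohomology sheaves have no $t$-torsion. This follows by induction on the Postnikov tower:
divide the next cohomology sheaf by its $t$-power torsion, and twist it by $\sO(-m)$ so that the
attaching map is defined in $\sC$. Replacing $F$ by a twist of such a complex, we obtain $m\ge0$
and morphisms
\[
f\colon\sO\to F[1],\qquad g\colon F\to\sO(m)[1]\qquad\text{with}\qquad g[1]\circ f=t^m\alpha .
\]
The local ring of $X$ at its generic point is a discrete valuation ring with uniformizer $t$, and
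the stalk of $F$ there is now a free module in degree zero. Let $(F_N,f_N,g_N)$ be the derived
restriction of $(F,f,g)$ to $X_N$. Then $F_0$ is generically concentrated in degree zero.

If $G$ is any perfect complex on $H$ which is generically concentrated in degree zero, then
\begin{equation}\label{eq.growth}
\dim H^1(H,G(-n))=O(n)\quad\text{for }n\to\infty .
\end{equation}
To see this, use the hypercohomology spectral sequence. The cohomology sheaves in non-zero
degrees have support of dimension at most one, so they contribute $O(n)$. For the sheaf
$\mathcal G$ in degree zero and large $n$, the group $H^1(H,\mathcal G(-n))$ is dual to
$H^0(H,\mathcal{E}xt^1(\mathcal G,\sO)(n-3))$. The support of $\mathcal{E}xt^1(\mathcal G,\sO)$
again has dimension at most one.

We claim that $(F_N,f_N,g_N)$ descends to a subfield $k_N\subset\CC$ of transcendence degree
$O(N^2)$ over $\QQ$. For $N=0$ it descends to some finitely generated field. Suppose that a model
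of $(F_{N-1},f_{N-1},g_{N-1})$ over $k_{N-1}$ is given. The ideal of $X_{N-1}$ in $X_N$ is
$\sO_H(-N)$. The obstruction to deforming $F_{N-1}$ to $X_N$ lies in
$H^2(H,F_0^\vee\otimes F_0(-N))$, and if it vanishes the deformations form a torsor under
$H^1(H,F_0^\vee\otimes F_0(-N))$, see \cite[Sec.~3]{HT}. All this is compatible with field
extensions. The obstruction vanishes over $\CC$, so there is a deformation over $k_{N-1}$. Adjoin
to $k_{N-1}$ the coordinates of the difference between $F_N$ and this deformation. Over the
resulting field, $F_N$ has a model which extends the given model of $F_{N-1}$.

The restriction of $f_N\in H^1(X_N,F_N)$ to $X_{N-1}$ is rational over this field, and the kernel
of the restriction map is a quotient of $H^1(H,F_0(-N))$. So $f_N$ becomes rational after we
adjoin at most $\dim H^1(H,F_0(-N))$ further elements. In the same way $g_N$ requires at most
$\dim H^1(H,F_0^\vee(m-N))$ elements. This defines $k_N$. By \eqref{eq.growth} we have adjoined
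$O(N)$ elements in total, which proves the claim.

It follows that the image of $t^m\alpha$ in $H^2(X_N,\sO(m))$ has all its coordinates in $k_N$.
But for $N>m$ these include
\[
\sum_{n=1}^{N-m}\binom{n-1}{2}=\binom{N-m}{3}
\]
algebraically independent numbers. For large $N$ this is a contradiction.
\end{proof}

Suppose now that $X$ is a very general complex torus of dimension three. By
\cite[Thm.~1.3, Prop.~2.1]{Verbitsky}, every proper analytic subset of $X$ is finite and the
double dual of every coherent sheaf on $X$ is locally free. Thus $\sN$ consists of the complexes
with finite support, and every object of $\sD^\heartsuit$ is isomorphic to a vector bundle.

Let $\mathcal I$ run through the coherent ideals of finite colength. The maps $\mathcal I\to\sO$
are invertible in $\sD$, and the exact functor $\colim_{\mathcal I}\RHom_\sC(\mathcal I,-)$
vanishes on $\sN$. So this functor agrees with $\RHom_\sD(\sO,-)$. For a vector bundle $V$ we get
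a long exact sequence
\[
\cdots\to\bigoplus_{x\in X}H^i_{\mathfrak m_x}(V_x)\to H^i(X,V)\to\Hom_\sD(\sO,V[i])\to
\bigoplus_{x\in X}H^{i+1}_{\mathfrak m_x}(V_x)\to\cdots,
\]
in which the local cohomology groups vanish outside degree three. In particular
$\Hom_\sD(\sO,V[1])=H^1(X,V)$ and $\Hom_\sD(V,\sO[1])=H^1(X,V^\vee)$. So all decomposable classes
come from the finite-dimensional space $H^2(X,\sO)$. On the other hand, the sequence shows that
$\Hom_\sD(\sO,\sO[2])$ is infinite-dimensional and that $\Hom_\sD(\sO,\sO[4])=0$.
Proposition~\ref{prop.sphere} gives $HH_j(\sD)\ne0$ for all $j\le0$.

The category $\sN$ is a direct sum of copies of $\Perf(\mathbb A^3_\CC\text{ on }0)$. The
Hochschild complex of each copy is the local cohomology at the origin of the connective complex
$HH(\mathbb A^3_\CC)$, so it lies in degrees at least $-3$. Hence $HH_j(\sC)\to HH_j(\sD)$ is
surjective for $j\le-3$. This gives \eqref{eq.hh} and completes the proof of
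Theorem~\ref{mainthm}.

\medskip

Finally, we check that the examples with $e=0$ have no negative homotopy $K$-theory. For a
category $\mathcal B$ define $KH(\mathcal B)$ as the realization of
$K(\mathcal B\otimes\Perf(\Delta^\bullet_\QQ))$. The grading of $A_r$ gives a polynomial homotopy
between the identity and $A_r\to\QQ\to A_r$, so $KH(X\times\Spec A_r)\simeq KH(\sC)$. By
Lemma~\ref{lem.open}, applied to affine spaces, $KH(\sC)$ is a realization of connective spectra.
Hence $KH_i(X\times\Spec A_r)=0$ for all $i<0$.

\end{document}
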